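\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nE}{\nabla^E}
\newcommand{\dett}{{\det}_2}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Dom}{Dom}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[theorem]{Example}

\title[Wick rotation for Dirac fields]{A rigorous Wick rotation for Dirac fields in smooth curved backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Euclidean and the Lorentzian theory of a Dirac field are related by analytic continuation on every smooth spatially compact globally hyperbolic space-time which is of product type near an initial and a final Cauchy hypersurface. Neither analyticity nor stationarity is assumed.
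The $\zeta$-regularized determinant of the Riemannian Dirac operator and all Euclidean correlation functions extend holomorphically to the complex metrics of Kontsevich and Segal, and continuously to the Lorentzian metrics on the boundary of this domain.
The boundary values are exactly the amplitudes of time-ordered products between the normalized incoming and outgoing vacua.
The formula of B\"ar and Strohmaier for the chiral anomaly is the selection rule obeyed by these amplitudes.
\end{abstract}
\maketitle

\section{Introduction}

Quantum fields live on Lorentzian manifolds, but much of what is believed about them comes from calculations on Riemannian ones.
Effective actions are obtained from determinants of elliptic operators, rates of pair creation from the continuation of these determinants, and amplitudes of anomalous processes from the zero modes of instantons.
The passage between the two signatures is the Wick rotation.
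This paper proves its validity for Dirac fields in time-dependent gravitational and gauge backgrounds which are merely smooth.\\

\emph{Historical background.}
The Euclidean approach to the chiral anomaly goes back to 't~Hooft \cite{tH} and Fujikawa \cite{Fu}.
It relies on the substitution $t\mapsto -it$. This makes sense only if the background is analytic in time, and even then it rarely produces a Riemannian manifold.
Gibbons \cite{Gi} pointed out the difficulty in his work on the creation of fermions by gravity.
B\"ar and Strohmaier \cite{BS1} therefore avoided the Wick rotation altogether.
Using their index theorem for the hyperbolic Dirac operator \cite{BS2}, they showed that the chiral charge created between two Cauchy hypersurfaces is given by the Atiyah--Patodi--Singer formula.
This confirms the Euclidean prediction for one integer.
It leaves open whether Euclidean methods also give the correct amplitudes, which are not invariant under deformations.

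A different proposal is to keep the manifold real and to make the metric complex \cite{CR,LS,Vi,Wi}.
Kontsevich and Segal \cite{KS} singled out a domain of \emph{allowable} complex metrics, which contains the Riemannian metrics and has the Lorentzian ones on its boundary.
They postulate that a quantum field theory is holomorphic on this domain, and they deduce unitary time evolution on globally hyperbolic space-times which are \emph{real analytic}.
The smooth case is a delicate limit, since the field equation ceases to be elliptic and the usual definition of the determinant is lost.\\

\emph{The results of this paper.}
We work in the geometric setting of \cite{BS1} and allow a mass $m$.
Write the Lorentzian metric as $-N^2dt^2+h_t$ and consider the family
$$
g_\sigma=\sigma^2N^2dt^2+h_t .
$$
For $\sigma>0$ these metrics are Riemannian, and the Dirac operator has a $\zeta$-regularized determinant $Z(\sigma)$.
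We show that $Z$ extends holomorphically to $\Re\sigma>0$ and smoothly to the imaginary axis minus the origin, and that
$$
Z(i)=\langle\Omega_2,\Omega_1\rangle .
$$
Here $\Omega_1$ and $\Omega_2$ are \emph{unit} vectors which represent the incoming and the outgoing vacuum of the Lorentzian theory.
Thus $1-|Z(i)|^2$ is exactly the probability that particles are created, and no correction by local terms is needed.
The corresponding statement holds for all correlation functions, including the anomalous ones for which $Z$ itself vanishes.
The continuation exists on the whole domain of Kontsevich and Segal. Its boundary value depends neither on the foliation nor on the way in which the Lorentzian metric is approached.
The precise statement is Theorem~\ref{main}.

The proof rests on a factorization $Z=e^{\ell}\dett(1+K)$.
We separate positive from negative frequencies up to a remainder of very negative order.
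On all the metrics considered, the positive frequencies can be evolved forward in time and the negative ones backward. This uses an energy estimate which survives the loss of ellipticity.
The remainder produces the Hilbert--Schmidt operator $K$.
The factor $e^\ell$ is fixed by the behavior for large mass, and this one normalization does two things.
On Riemannian metrics it reproduces the $\zeta$-regularization, and on Lorentzian metrics it makes $e^\ell$ a pure phase.\\

\emph{Related work.}
Wick rotation of two-point functions has been established on static space-times (see \cite{DS}), and by G\'erard and Wrochna on analytic ones \cite{GW,Wr}.
Closest to our setting is the work of Banerjee and Niedermaier \cite{BN1,BN2}. They rotate the lapse of a smooth metric and study the semigroup generated by the resulting scalar Laplacian.
Dang and Wrochna \cite{DW} obtain local invariants from complex powers of the wave operator.
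Lorentzian index theory has been developed further in \cite{BS3,DR,IR}, and the phase of the scattering operator in external gauge fields is studied in \cite{LM}.
To our knowledge, no earlier result identifies the continuation of the Riemannian determinant with the Lorentzian vacuum amplitude on general non-analytic space-times.

Several of our tools are borrowed.
The decoupling of frequencies is due to Taylor \cite{Ta} and was applied to Dirac fields in \cite{LM,GS}.
Fixing a determinant by its asymptotics in a large parameter is the method of Burghelea, Friedlander and Kappeler \cite{BFK}.
Formula~\eqref{eq:JP} below is of Jost--Pais type, compare \cite{GLM}.

\section{The setup}

Let $\Sigma$ be a closed connected spin manifold of odd dimension $n-1$. Put $I=[t_1,t_2]$ and $M=I\times\Sigma$, and let $E\to M$ be a Hermitian vector bundle.
We fix disjoint collars of the two boundary components.
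On the $i$-th collar we fix a Riemannian metric $h_i$ on the slices and a compatible connection on $E$, both pulled back from $\Sigma$.
All geometric data are smooth. Scalar products are antilinear in the first argument.

\subsection{Complex backgrounds}\label{sec:complex}
A \emph{background} $b=(s,\beta,h,\nE)$ consists of a nowhere vanishing complex function $s$ on $M$, a complex vector field $\beta$ tangent to the slices $\{t\}\times\Sigma$, a complex symmetric bilinear form $h$ on the slices, and a connection on $E$.
It defines the complex metric
\begin{equation}
g=s^2dt^2+h(dx+\beta\,dt,\,dx+\beta\,dt).
\label{eq:g}
\end{equation}
On the $i$-th collar we require that $s$ is constant, $\beta=0$, $h=h_i$, and $\nE$ is the fixed connection.

We impose two conditions. The first is
\begin{equation}
h(v,\bar v)\notin(-\infty,0]\qquad\text{for all complex vectors } v\neq0.
\label{eq:adm1}
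\end{equation}
Then $h$ is invertible. Taking $v=h^{-1}\xi$ we see that $h^{-1}(\xi,\xi)\notin(-\infty,0]$ for real covectors $\xi\ne0$.
Hence the principal square root $\rho(\xi,\mu)=(h^{-1}(\xi,\xi)+\mu^2)^{1/2}$ is smooth for real $(\xi,\mu)\neq0$.
The second condition is
\begin{equation}
\Re\big(s\,\rho(\xi,\mu)\big)\ge|\Im\beta(\xi)|\qquad\text{for all real }(\xi,\mu).
\label{eq:adm2}
\end{equation}
Let $\C$ be the set of backgrounds satisfying \eqref{eq:adm1} and \eqref{eq:adm2}, with the $C^\infty$-topology.

Suppose that $\beta$ is real, $h$ is positive definite, $\nE$ is compatible, and $N>0$ is a function.
We call $b$ \emph{Riemannian} if $s=N$ and \emph{Lorentzian} if $s=iN$.
Both kinds belong to $\C$, and so does
\begin{equation}
b_\sigma=(\sigma N,\beta,h,\nE),\qquad \Re\sigma\ge0,\quad\sigma\ne0 .
\label{eq:lapse}
\end{equation}
By the splitting theorem of Bernal and S\'anchez \cite{BeSa}, the space-time regions considered in \cite{BS1} are Lorentzian backgrounds, up to the overall sign of the metric.

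A complex metric $g$ is \emph{allowable} if at each point it is diagonal in some real basis, with nonzero entries $\lambda_j$ such that $\sum_j|\arg\lambda_j|<\pi$, see \cite[Sec.~2]{KS}.
The convex cone spanned by the $\lambda_j$ then avoids the negative axis, so
\begin{equation}
g(v,\bar v)\notin(-\infty,0]\qquad\text{for all complex vectors }v\ne0 .
\label{eq:allow}
\end{equation}
Every metric which satisfies \eqref{eq:allow} and has the required form on the collars comes from a background in $\C$.
Indeed, its restriction $h$ to the slices satisfies \eqref{eq:adm1}, so $g$ has the form \eqref{eq:g} with $s^2\neq0$.
For real $(\tau,\xi,\mu)\ne0$ the number
$$
g^{-1}(\tau dt+\xi,\tau dt+\xi)+\mu^2=s^{-2}(\tau-\beta(\xi))^2+\rho(\xi,\mu)^2
$$
is nonzero. Therefore $\Im\beta(\xi)+\Re(s\rho(\xi,\mu))$ has no zero on the connected set $\{(\xi,\mu)\neq0\}$.
Taking $\xi=0$ gives $\Re s\ne0$, and we choose the root $s$ with $\Re s>0$.
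The expression is then positive everywhere, and replacing $\xi$ by $-\xi$ gives \eqref{eq:adm2}.

\subsection{The Dirac operator}
Choose a Riemannian metric $h^0$ on the slices which equals $h_i$ on the collars.
Let $S$ be the spinor bundle of $dt^2+h^0$, twisted with $E$ and with the half-densities of $\Sigma$.
It carries two anticommuting selfadjoint involutions: Clifford multiplication $\gamma$ by the unit normal, and the chirality $\gamma_*$.
We identify the restrictions of $S$ to the slices by a unitary trivialization along the $t$-lines which respects $\gamma$, $\gamma_*$ and the product structure on the collars.
This gives a fixed Hilbert space $\Hi=L^2(\Sigma;S)$.

By \eqref{eq:adm1} the endomorphism $(h^0)^{-1}h$ has no eigenvalue in $(-\infty,0]$.
Its principal inverse square root maps $h^0$-orthonormal frames to $h$-orthonormal complex frames.
In these frames every $h$-compatible connection lifts to spinors, because the spin representation extends complex linearly.
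The usual formula therefore defines the twisted Dirac operator $D=D(t)$ of the slices. It depends holomorphically on $(h,\nE)$ and is selfadjoint if $h$ is real and $\nE$ is compatible.
It commutes with $\gamma_*$ and anticommutes with $\gamma$, and $D^2$ has principal symbol $h^{-1}(\xi,\xi)$.

Put $Y=\partial_t-\beta$.
Let $\nabla^\top_Y$ be the derivative on $S$ built from $\nE_Y$, the Lie derivative of half-densities, and the lift of the $h$-compatible derivative $v\mapsto[Y,v]+\frac12h^{-1}(\mathcal L_Yh)v$.
For a mass $m$ we define
\begin{equation}
H=D+m\gamma,\qquad
\D=\nabla^\top_Y+\tfrac12(sH+Hs)=\partial_t+A(t),\qquad
B=\partial_m\D=s\gamma .
\label{eq:D}
\end{equation}
This is the Hamiltonian form of the Dirac operator, compare \cite{BGM}.
If $b$ is Lorentzian, then $A(t)$ is skew-adjoint and $\D\psi=0$ is the Dirac equation with mass $m$.
If $b$ is Riemannian, then the volume element of the slices identifies $B^{-1}\D$ with $m+i\DD$, where $\DD$ is the selfadjoint Dirac operator of $(g,\nE)$.
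On the collars we have $\D=\partial_t+sH_i$ with fixed selfadjoint operators $H_i=D_i+m\gamma$.

\subsection{The Feynman problem}
Put $\mm=[0,\infty)$ if $D_1$ and $D_2$ are invertible, and $\mm=(0,\infty)$ otherwise.
For $m\in\mm$ the operator $H_i$ is invertible. Let $P_i$ be its positive spectral projector.
We consider $\D$ on the domain
$$
\Dom=\{\psi\in C^0(I;\Hi)\mid \D\psi\in L^2(I;\Hi),\ P_1\psi(t_1)=0,\ (1-P_2)\psi(t_2)=0\}.
$$
These are the boundary conditions of Atiyah, Patodi and Singer if $b$ is Riemannian, and those of Feynman if $b$ is Lorentzian.
If $\D:\Dom\to L^2(I;\Hi)$ is bijective we denote its inverse by $G$ and the operator-valued kernel of $G$ by $G(t,t')$.
The scalar product of $L^2(I;\Hi)$ is written $(\cdot,\cdot)$.

\subsection{The Euclidean determinant}
Let $b$ be Riemannian and attach infinite product cylinders to $M$.
Let $\DD_i$ be the Dirac operator of the full product cylinder which models the $i$-th end.
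For a function $\varphi$ the regularized trace is
\begin{equation}
\overline{\Tr}\,\varphi(\DD)=\int_M\tr\varphi(\DD)(x,x)\,dV+\sum_{i=1}^2\int_{i\text{-th end}}\big(\tr\varphi(\DD)(x,x)-\tr\varphi(\DD_i)(x,x)\big)\,dV .
\label{eq:btrace}
\end{equation}
The function $\theta(\tau)=\overline{\Tr}\,e^{-\tau\DD^2}$ grows at most polynomially as $\tau\to\infty$. It has an expansion $\sum_{j\geq0}a_j\tau^{j-n/2}$ as $\tau\to0$, see \cite{Me,Mu}.
For $m>0$ one defines, by meromorphic continuation in $z$,
$$
\zeta(z)=\frac1{\Gamma(z)}\int_0^\infty\tau^{z-1}\theta(\tau)e^{-\tau m^2}d\tau,
\qquad
{\det}_\zeta(m+i\DD)=e^{-\zeta'(0)/2}.
$$
The unnormalized Euclidean correlation functions are $\det_\zeta(m+i\DD)\cdot\det\big((f_i,Gf'_j)\big)_{i,j=1}^k$, where $f_1,\dots,f_k,f_1',\dots,f_k'$ are smooth sections of $S$ over $M$.

\subsection{The Lorentzian amplitudes}
Let $b$ be Lorentzian and let $U(t)$ be the unitary evolution of $\D\psi=0$ from time $t_1$ to time $t$.
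The field algebra is the CAR algebra of $\Hi$, with $a(u)$ antilinear in $u$ and $\{a(u),a^*(v)\}=(u,v)_\Hi$. The field operators are
$$
\psi(f)=\int_Ia\big(U(t)^{-1}f(t)\big)\,dt,\qquad \psi^*(f)=\psi(f)^* .
$$
Fermionic time ordering under these integrals is denoted by $\mathrm T$.

A \emph{vacuum vector} for an orthogonal projector $P$ is a unit vector annihilated by $a(Pu)$ and by $a^*((1-P)u)$ for all $u\in\Hi$.
We work in the Fock representation generated by a vacuum vector $\Omega_1$ for $P_1$. This is the incoming vacuum.
An \emph{outgoing vacuum} is a vacuum vector $\Omega_2$ for $U(t_2)^{-1}P_2U(t_2)$ in the same representation. It is unique up to a phase.
These are the analogues for the Dirac field of the two Fock states compared in \cite{BS1}.

\section{The continuation of the determinant}

Fix $m_0\in\mm$ and an integer $\nu\geq n+2$. We let $m$ vary in $[m_0,\infty)$, and $b$ in a small neighborhood in $\C$ of a given background.
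By $\Psi^j$ we denote the classical pseudodifferential operators of order $j$ on $\Sigma$ with parameter $m$ which depend smoothly on $t\in I$.
Principal symbols are functions of $(\xi,m)$, and $\rho$ stands for $\rho(\xi,m)$.
The standard facts (A1)--(A5) which we use are collected in Appendix~\ref{app}.

\subsection{Separation of the frequencies}\label{sec:sep}
Choose $\chi\in C^\infty(I;[0,1])$ which vanishes near $t_1$ and $t_2$ and equals $1$ outside the collars. Put $\mu=m+\Lambda\chi(t)$ with a constant $\Lambda>0$.
If $\Lambda$ is large, then $D^2+\mu^2+\lambda^2$ is invertible for all real $\lambda$.
Outside the collars this follows from (A2), and on the collars from selfadjointness.
Hence $\Theta=(D^2+\mu^2)^{-1/2}\in\Psi^{-1}$ is defined and commutes with $D$ and $\gamma$. Since $(D+\mu\gamma)^2=D^2+\mu^2$,
$$
P^{(0)}=\tfrac12\big(1+(D+\mu\gamma)\Theta\big)\in\Psi^0
$$
is a projector. It equals $P_i$ near $t_i$.
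If $p$ is its principal symbol and $\epsilon=2p-1$, then $A$ has the principal symbol
\begin{equation}
\sigma_A=-i\beta(\xi)+s\rho\,\epsilon .
\label{eq:sigmaA}
\end{equation}
In particular $[\D,P^{(0)}]=\partial_tP^{(0)}+[A,P^{(0)}]\in\Psi^0$.

We improve this by induction.
Let $P\in\Psi^0$ be a projector with principal symbol $p$ which equals $P_i$ near $t_i$, and assume $C=[\D,P]\in\Psi^{-j}$ for some $j\geq0$.
From $P^2=P$ we get $C=CP+PC$, so the symbol $c$ of $C$ anticommutes with $\epsilon$.
Put
\begin{equation}
X=\tfrac18\big\{\{s^{-1},\Theta\},C\big\}\in\Psi^{-j-1},\qquad P'=e^XPe^{-X}.
\label{eq:X}
\end{equation}
The principal symbol of $X$ is $x=c/(2s\rho)$.
By (A3) we have $P'\equiv P+[X,P]$ modulo $\Psi^{-2j-2}$, and $[X,P]$ has the symbol $-\epsilon x$.
The symbol of order $-j$ of $[\D,P']$ is thus
$$
c+[\sigma_A,-\epsilon x]=c-2s\rho\,x=0 .
$$
Hence $[\D,P']\in\Psi^{-j-1}$.
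Near $t_i$ we have $C=0$ and so $P'=P_i$.

After $\nu$ steps we obtain a projector $P$ with $C=[\D,P]\in\Psi^{-\nu}$. We split $\D$ accordingly:
\begin{equation}
\D=\D_0+R,\qquad R=(1-P)\D P+P\D(1-P)=CP-PC\in\Psi^{-\nu}.
\label{eq:split}
\end{equation}
The operator $\D_0$ commutes with $P$, and $R(t)$ vanishes near $t_1$ and $t_2$.
The construction uses only resolvents, products and exponentials. So $P$ and $R$ depend continuously on $b$, and smoothly or holomorphically along smooth or holomorphic families.

\subsection{Inversion of the diagonal part}
Choose $L_\pm\in\Psi^1$ with the scalar principal symbols $\lambda_\pm=-i\beta(\xi)\pm s\rho$.
Condition \eqref{eq:adm2} says precisely that $\Re\lambda_+\ge0\ge\Re\lambda_-$.
The operators
$$
\D_+=\D_0P+(1-P)(\partial_t+L_+)(1-P),\qquad
\D_-=\D_0(1-P)+P(\partial_t+L_-)P
$$
commute with $P$, and \eqref{eq:sigmaA} shows that $\D_\pm\equiv\partial_t+L_\pm$ modulo $\Psi^0$.
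By (A4), $\D_+$ has a forward evolution $U_+(t,t')$ for $t\geq t'$, and $\D_-$ has a backward evolution $U_-(t,t')$ for $t\le t'$.
Both are bounded on $\Hi$ uniformly in $b$ and $m$. Both intertwine $P(t')$ and $P(t)$, by uniqueness of solutions.
We put
\begin{equation}
G_0(t,t')=\begin{cases}\phantom{-}U_+(t,t')P(t'), & t\geq t',\\ -U_-(t,t')(1-P(t')), & t<t'.\end{cases}
\label{eq:G0}
\end{equation}
The integral operator $G_0$ maps $L^2(I;\Hi)$ to $\Dom$, and $\D_0G_0=1$.
If $\psi\in\Dom$ and $\D_0\psi=0$, then $P\psi$ solves $\D_+P\psi=0$ and vanishes at $t_1$, so $P\psi=0$. Likewise $(1-P)\psi=0$.
Thus $G_0$ is the inverse of $\D_0$, and
\begin{equation}
\D=(1+K)\D_0,\qquad K=RG_0 .
\label{eq:K}
\end{equation}

By (A1) the operator $K$ on $L^2(I;\Hi)$ is Hilbert--Schmidt, and its Hilbert--Schmidt norm tends to $0$ as $m\to\infty$.
In particular, $\D$ is Fredholm of index $0$ on $\Dom$.
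By (A4), differentiating $G_0$ with respect to a parameter in $b$ costs finitely many Sobolev orders, and $R$ absorbs this loss.
So, in the Hilbert--Schmidt norm, $K$ is continuous in $(b,m)$ and holomorphic along holomorphic families. Along smooth families it is differentiable to any given order if $\nu$ is large enough.

\subsection{The definition of the continuation}
The operator $\partial_m^nP$ has order $-n$ and is therefore of trace class. We put
\begin{equation}
q(b,m)=\int_I\Big(\Tr(B\,\partial_m^nP)+\partial_m^n\Tr(R\,\partial_mP)\Big)\,dt .
\label{eq:q}
\end{equation}
By (A1), $q$ has an asymptotic expansion in the powers $m^{-1},m^{-2},\dots$ as $m\to\infty$.
For $0\le j\le n$ the function $\partial_m^{n+1}(m^j\log m)$ is a nonzero real multiple of $m^{j-n-1}$. A remainder of size $O(m^{-n-2})$ can be integrated $n+1$ times from infinity.
Hence there is a unique function $\ell(b,m)$ with $\partial_m^{n+1}\ell=q$ whose asymptotics have the form
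\begin{equation}
\sum_{j=0}^nc_j\,m^j(\log m-\varkappa_j)+o(1),\qquad \varkappa_j=\frac12\sum_{1\le l\le j/2}\frac1l,
\label{eq:normal}
\end{equation}
for some constants $c_j$.
We call a function of $m$ with such asymptotics \emph{normalized}. A normalized polynomial is zero, and so
\begin{equation}
\text{two normalized functions with the same $(n+1)$-st derivative are equal.}
\label{eq:unique}
\end{equation}
The map $q\mapsto\ell$ is linear and commutes with complex conjugation.
The coefficients and remainders in (A1) depend continuously and linearly on the operator. So $\ell$ inherits from $P$ and $R$ their continuous, smooth and holomorphic dependence on $b$.

For an operator $F$ of finite rank with smooth kernel on $M\times M$ we now define
\begin{equation}
\Zc(b,m;F)=e^{\ell+\Tr(FG_0)}\,\dett(1+K+FG_0),\qquad Z(b,m)=\Zc(b,m;0),
\label{eq:Z}
\end{equation}
where $\dett$ is the Hilbert--Carleman determinant.
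By \eqref{eq:K} and (A5), $\Zc(b,m;F)\neq0$ if and only if $\D+F$ is bijective on $\Dom$.
In that case, with $G_F=(\D+F)^{-1}$, we have $1+K+(F+F')G_0=(1+F'G_F)(1+K+FG_0)$. The product formula in (A5) then gives
\begin{equation}
\Zc(b,m;F+F')=\Zc(b,m;F)\,\det(1+F'G_F).
\label{eq:mult}
\end{equation}
Given smooth sections $f_j,f_j'$ we take $F=\sum_{j=1}^kz_j\,f_j'\,(f_j,\cdot)$ and put
$$
Z_k(b,m)=\partial_{z_1}\cdots\partial_{z_k}\Zc(b,m;F)\big|_{z=0},\qquad Z_0=Z.
$$
These functions have the same regularity in $(b,m)$ as $K$ and $\ell$. By \eqref{eq:mult},
\begin{equation}
Z_k=Z\cdot\det\big((f_i,Gf'_j)\big)_{i,j=1}^k\qquad\text{wherever } Z\ne0 .
\label{eq:Zk}
\end{equation}

All operators above extend to holomorphic families of ordinary pseudodifferential operators for complex $m$ near a given real value. Their ordinary principal symbols do not depend on $m$, so the energy estimates persist.
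Hence $Z_k$ is real analytic in $m$.
Since $\dett(1+K)\to1$ as $m\to\infty$, the zeros of $Z(b,\cdot)$ are isolated, and $\log Z=\ell+\log\dett(1+K)$ is defined and normalized for large $m$.

\subsection{The dependence on the mass}\label{sec:mass}
The boundary conditions depend on $m$. To differentiate, it is therefore convenient to pass to the cylinder $\R\times\Sigma$.
On the two ends we put $\D=\partial_t+s(t)H_i$, $P=P_i$ and $R=0$. Here $s(t)\neq0$ is a smooth extension of $s$ with $\Re s\ge0$ which equals $1$ for large $|t|$. We take it positive if $b$ is Riemannian.
Formula \eqref{eq:G0} extends to a kernel which decays exponentially in $|t-t'|$, and it defines the inverse of $\D_0$ on $L^2(\R;\Hi)$.
The determinant $\dett(1+RG_0)$ does not change, because $R$ is supported in $I$.
Where it is nonzero, $\D$ has the bounded inverse $G=G_0(1+K)^{-1}$ on the cylinder, whose restriction to $M$ is the previous $G$.

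The resolvent identity gives
$$
G-G_0=-G_0RG=-G_0RG_0+G_0RGRG_0 .
$$
This operator and its $m$-derivatives are of trace class on $L^2(\R;\Hi)$. To see this, write $R(t)$ as a product of two Hilbert--Schmidt operators on $\Hi$, each with compact support in $t$. Each term becomes a product of two Hilbert--Schmidt integral operators, and its trace is the integral of $\Tr$ over the diagonal $t=t'$.

Write $R'=\partial_mR$ and $B_0=\partial_m\D_0=B-R'$. The operator $B_0$ is bounded, so $\partial_mG_0=-G_0B_0G_0$.
Using (A5) and $K(1+K)^{-1}=RG$ we compute
\begin{align*}
\partial_m\log\dett(1+K)
&=-\Tr(R'G_0RG)+\Tr(RG_0B_0G_0RG)\\
&=\Tr\big(R'(G-G_0)\big)+\Tr\big(B_0(G-G_0+G_0RG_0)\big)\\
&=\Tr\big(B(G-G_0)\big)+\Tr(B_0G_0RG_0).
\end{align*}
Since $G_0(t,t)=P(t)$, the last term equals
$$
\int_I\Tr\big(R(t)\,(G_0B_0G_0)(t,t)\big)\,dt=-\int_I\Tr(R\,\partial_mP)\,dt .
$$
We differentiate $n$ more times and add \eqref{eq:q}. With the convention $G(t,t)=G(t+0,t)$ the result is
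\begin{equation}
\partial_m^{n+1}\log Z=\int_I\Tr\big(B\,\partial_m^nG(t,t)\big)\,dt+\int_{\R\setminus I}\Tr\big(B\,\partial_m^n(G(t,t)-P_i)\big)\,dt ,
\label{eq:mass}
\end{equation}
where $i=1$ on the past end and $i=2$ on the future end.

The right-hand side does not involve $\chi$, $\Lambda$ or $\nu$.
By \eqref{eq:unique}, $Z$ is independent of these choices for large $m$, and by analyticity for all $m$.
By \eqref{eq:Zk} and continuity in $m$, the same holds for $Z_k$.
Our local constructions therefore fit together to functions on all of $\C\times\mm$.

\subsection{Riemannian backgrounds}
Let $b$ be Riemannian and $m>0$.
If $(1+K)u=0$ on the cylinder, then $G_0u$ is a square integrable solution of $(m+i\DD)\psi=0$, and so $u=0$.
Hence $Z\neq0$, formula \eqref{eq:mass} holds for all $m>0$, and $GB=(m+i\DD)^{-1}$.

Put $\Phi(m)=-\frac12\zeta'(0)$.
Since $\partial_m^{n+1}e^{-\tau m^2}=O(\tau^{n/2+1})$ as $\tau\to0$, we have
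$$
\partial_m^{n+1}\Phi=-\frac12\int_0^\infty\theta(\tau)\,\partial_m^{n+1}e^{-\tau m^2}\,\frac{d\tau}\tau
=\overline{\Tr}\;\tfrac12\partial_m^{n+1}\log(\DD^2+m^2).
$$
The function $\frac12\partial_m^{n+1}\log(\lambda^2+m^2)$ is the even part in $\lambda$ of $\partial_m^n(m+i\lambda)^{-1}$.
Odd functions of $\DD$ anticommute with $\gamma_*$, so their kernels have vanishing pointwise trace. Therefore
$$
\partial_m^{n+1}\Phi=\overline{\Tr}\;\partial_m^n(m+i\DD)^{-1}.
$$
The operator on the right has order $-n-1$ and hence a continuous kernel.
The integral of the pointwise trace of this kernel over the slice at time $t$ is $\Tr(B\,\partial_m^nG(t,t))$. For the product cylinder it is $\Tr(B\,\partial_m^nP_i)$.
Comparing \eqref{eq:btrace} with \eqref{eq:mass} we find $\partial_m^{n+1}\Phi=\partial_m^{n+1}\log Z$.

It remains to compare the normalizations.
As $m\to\infty$, the term $a_{n/2-l}\,\tau^{-l}$ in the expansion of $\theta$ contributes
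$$
a_{n/2-l}\,\frac{\Gamma(z-l)}{\Gamma(z)}\,m^{2l-2z}
=a_{n/2-l}\,\frac{(-1)^l}{l!}\,m^{2l}\Big(1+2z(\varkappa_{2l}-\log m)+O(z^2)\Big)
$$
to $\zeta(z)$, for $0\le l\le n/2$. The rest of $\theta$ contributes $O(m^{-2})$ to $\zeta'(0)$. Thus
$$
\Phi(m)=\sum_{l=0}^{n/2}a_{n/2-l}\,\frac{(-1)^l}{l!}\,m^{2l}(\log m-\varkappa_{2l})+o(1).
$$
So $\Phi$ is normalized, and \eqref{eq:unique} yields
\begin{equation}
Z(b,m)={\det}_\zeta(m+i\DD).
\label{eq:Riem}
\end{equation}

\subsection{Lorentzian backgrounds}
Now let $b$ be Lorentzian. Then $P^{(0)}$ and $\Theta$ are selfadjoint, while $A$, $B$ and $s^{-1}$ are skew-adjoint.
If $P$ is selfadjoint, then so is $C$, and $X$ in \eqref{eq:X} is skew-adjoint.
By induction the final projector $P$ is orthogonal and $R$ is skew-adjoint.
Both traces in \eqref{eq:q} are then purely imaginary, and hence so is $\ell$:
\begin{equation}
|e^{\ell}|=1 .
\label{eq:phase}
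\end{equation}

Let $U_0(t)$ be the unitary evolution of $\D_0$ from $t_1$ to $t$. It satisfies $U_0(t)P_1=P(t)U_0(t)$.
We conjugate all operators by $U_0(t)$. This turns $\D_0$ into $\partial_t$ and $P(t)$ into $P_1$. It turns $R$ into a family $\tilde R(t)$ which is continuous in trace norm and off-diagonal with respect to $P_1$.
For $z\in\mathbb C$ let $W_z(t)$ solve $\partial_tW_z=-z\tilde RW_z$ with $W_z(t_1)=1$. Then $W_z(t)-1$ is of trace class, and
$$
W:=W_1(t_2)=U_0(t_2)^{-1}U(t_2)
$$
is unitary. Put $\Pi=1-P_1$ and let $d(z)$ be the Fredholm determinant of $\Pi W_z(t_2)\Pi$ on $\Pi\Hi$. We claim that
\begin{equation}
\dett(1+zK)=d(z).
\label{eq:JP}
\end{equation}
Both sides are entire and equal $1$ at $z=0$, so it is enough to compare their logarithmic derivatives for small $z$.
Whenever $d(z)\ne0$, the operator
$$
Q_z=1-\Pi\,(\Pi W_z(t_2)\Pi)^{-1}\,\Pi W_z(t_2)
$$
is the projector onto $W_z(t_2)^{-1}P_1\Hi$ along $\Pi\Hi$. The inverse of $\partial_t+z\tilde R$ with Feynman boundary conditions then has the kernel
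\begin{equation}
G_z(t,t')=W_z(t)\,(Q_z-\mathbf 1_{t<t'})\,W_z(t')^{-1}.
\label{eq:Gz}
\end{equation}
From $\partial_zW_z(t_2)=-W_z(t_2)\int_IW_z^{-1}\tilde RW_z\,dt$ and $\Tr(\tilde R\,\Pi)=0$ we obtain
$$
\frac{d'(z)}{d(z)}=\int_I\Tr\big(\tilde R\,W_z(Q_z-1)W_z^{-1}\big)\,dt=\int_I\Tr\big(\tilde R(t)\,(G_z-G_0)(t,t)\big)\,dt .
$$
By (A5) this is also the logarithmic derivative of $\dett(1+zK)$. The claim follows.

We now pass to the field algebra.
Since $W-1$ is of trace class, the second quantization $\widehat W$ of $W$ is a unitary element of the CAR algebra.
It depends continuously on $W$ in trace norm, and it satisfies
$$
\widehat Wa(u)\widehat W^*=a(Wu),\qquad \langle\Omega_1,\widehat W\Omega_1\rangle=\det(\Pi W\Pi),
$$
see \cite{AW}. In finite dimensions $\widehat W$ is the exterior power of $W$, and the general case follows by approximation.
Because $U(t_2)^{-1}P_2U(t_2)=W^{-1}P_1W$, equation \eqref{eq:phase} shows that
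$$
\Omega_2:=e^{-\ell}\,\widehat W^*\Omega_1
$$
is an outgoing vacuum. By \eqref{eq:JP},
$$
\langle\Omega_2,\Omega_1\rangle=e^\ell\det(\Pi W\Pi)=Z(b,m).
$$

Assume for the moment that $Z(b,m)\ne0$ and write $Q=Q_1$.
The operators $a^*((1-Q)u)$ and $a(Q^*u)$ annihilate $\Omega_1$. The adjoints of $a^*(Qu)$ and $a((1-Q^*)u)$ annihilate $\Omega_2$.
Each generator is thus the sum of an operator which kills $\Omega_1$ and one whose adjoint kills $\Omega_2$.
Anticommuting the former to the right gives Wick's theorem for the functional $\langle\Omega_2,\cdot\;\Omega_1\rangle/Z$. Its nonzero contractions are $(u,Qv)_\Hi$ for $a(u)a^*(v)$ and $(u,(1-Q)v)_\Hi$ for $a^*(v)a(u)$.
By \eqref{eq:Gz}, after undoing the conjugation, $G(t,t')=U(t)(Q-\mathbf 1_{t<t'})U(t')^{-1}$. So the time-ordered contraction of $\psi(f)$ with $\psi^*(f')$ is $(f,Gf')$.
Together with \eqref{eq:Zk} this gives
\begin{equation}
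Z_k(b,m)=\big\langle\Omega_2,\mathrm T\big[\psi(f_1)\psi^*(f_1')\cdots\psi(f_k)\psi^*(f_k')\big]\Omega_1\big\rangle .
\label{eq:Lor}
\end{equation}
The right-hand side is $e^\ell$ times the expectation value of $\widehat W\,\mathrm T[\cdots]$ in the incoming vacuum state.
This element of the CAR algebra is norm continuous in $m$, and the state is weak-$*$ continuous in $m$.
Since the zeros of $Z(b,\cdot)$ are isolated, \eqref{eq:Lor} holds for all $m\in\mm$.

\subsection{Summary and examples}
We collect what has been proved.

\begin{theorem}\label{main}
Let $M=[t_1,t_2]\times\Sigma$ be an even-dimensional spin manifold with $\Sigma$ closed and connected, and let $E\to M$ be a Hermitian vector bundle.
Let $\C$ be the space of complex backgrounds of Section~\ref{sec:complex}. It contains all Riemannian metrics, all allowable complex metrics, and all Lorentzian metrics with spacelike slices, which have the prescribed product form on the collars.

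For $k\geq0$ and smooth sections $f_1,\dots,f_k,f_1',\dots,f_k'$ of $S$ there are functions $Z_k:\C\times\mm\to\mathbb C$, with $Z_0=Z$, which have the following properties.
\begin{enumerate}
\item $Z_k$ is continuous. It is smooth along smooth families of backgrounds with convex parameter domain, and holomorphic along holomorphic families.
\item For every $(b,m)$ the operator $\D$ is Fredholm of index $0$ on $\Dom$. It is invertible if and only if $Z(b,m)\ne0$, and then $Z_k=Z\cdot\det\big((f_i,Gf_j')\big)$.
\item If $b$ is Riemannian and $m>0$, then $Z(b,m)=\det_\zeta(m+i\DD)$. Hence the $Z_k$ are the Euclidean correlation functions.
\item If $b$ is Lorentzian, then there is an outgoing vacuum $\Omega_2$ such that for all $k$ and all $f_j,f_j'$
$$
Z_k(b,m)=\big\langle\Omega_2,\mathrm T\big[\psi(f_1)\psi^*(f_1')\cdots\psi(f_k)\psi^*(f_k')\big]\Omega_1\big\rangle .
$$
In particular, $|Z(b,m)|^2$ is the probability that no particles are created.
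\end{enumerate}
\end{theorem}

Let $b=b_i$ be Lorentzian and consider the family \eqref{eq:lapse}.
The function $\sigma\mapsto Z_k(b_\sigma,m)$ is holomorphic for $\Re\sigma>0$, so it is determined by its values for real $\sigma$.
Explicitly, expand it at $\sigma=1$ in powers of $w=(\sigma-1)/(\sigma+1)$. The Lorentzian amplitude is the Abel sum of this series at $w=i$.
By continuity, any other sequence of allowable metrics along which the backgrounds converge to $b$ gives the same limit.

The limit does not depend on the foliation either.
Let $\phi$ be a diffeomorphism of $M$, lifted to $E$ and to the spin structure, which is the identity over the collars. Suppose that the slices are also spacelike for the pulled-back Lorentzian metric.
For $\Re\sigma>0$ the metric of $b_\sigma$ satisfies \eqref{eq:allow}, so $\phi^*b_\sigma$ is a holomorphic family in $\C$. It tends to $\phi^*b$ as $\sigma\to i$.
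We have $Z(\phi^*b_\sigma,m)=Z(b_\sigma,m)$ for $\sigma>0$ by \eqref{eq:Riem}, and hence for all $\sigma$. This proves the following.

\begin{corollary}[Wick rotation]
The Lorentzian amplitudes are the boundary values at $\sigma=i$ of the unique holomorphic continuations of the Euclidean correlation functions of the Riemannian backgrounds $b_\sigma$, $\sigma>0$.
The vacuum amplitude obtained in this way, including its phase, satisfies $Z(\phi^*b,m)=Z(b,m)$ for all $\phi$ as above.
\end{corollary}

We turn to the anomaly. Assume that $D_1$ and $D_2$ are invertible and let $m=0$.
Then $\gamma_*$ commutes with $\D$ and preserves $\Dom$.
Let $\ind(b)$ be the index of $\D$ on the spinors with $\gamma_*=1$. On those with $\gamma_*=-1$ the index is $-\ind(b)$, by Theorem~\ref{main}(2).

Put $F_\alpha=e^{i\alpha\gamma_*}Fe^{-i\alpha\gamma_*}$. The operator $\D+F_\alpha$ is bijective either for all $\alpha$ or for none.
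In the first case let $G_\alpha$ be its inverse. Then \eqref{eq:mult} and the trace formula for the index give
$$
\partial_\alpha\log\Zc(b,0;F_\alpha)=i\Tr\big([\gamma_*,F_\alpha]G_\alpha\big)
=i\Tr\big(\gamma_*(1-\D G_\alpha)\big)-i\Tr\big(\gamma_*(1-G_\alpha\D)\big)=-2i\ind(b).
$$
In both cases we therefore have
\begin{equation}
\Zc(b,0;F_\alpha)=e^{-2i\alpha\ind(b)}\,\Zc(b,0;F).
\label{eq:Fuji}
\end{equation}
This is Fujikawa's transformation law, now valid on all of $\C$.
Since $\D$ has index $0$, there is an $F$ with $\Zc(b,0;F)\ne0$. So \eqref{eq:Fuji} and continuity show that $\ind(b)$ is locally constant on $\C$.

\begin{corollary}[Chiral anomaly]
Let $b$ be Lorentzian, $m=0$, and let $D_1$ and $D_2$ be invertible. Then $\ind(b)$ equals the Atiyah--Patodi--Singer index of the Riemannian background $b_1$.
If $\gamma_*f_j=\varepsilon_jf_j$ and $\gamma_*f'_j=\varepsilon'_jf'_j$ with $\varepsilon_j,\varepsilon_j'=\pm1$, then the amplitude \eqref{eq:Lor} vanishes unless
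$$
\sum_{j=1}^k(\varepsilon_j-\varepsilon_j')=2\ind(b).
$$
\end{corollary}

Thus the background creates the chiral charge $2\ind(b)$. Inserting the index formula of \cite{APS} recovers the formula of \cite{BS1} for invertible boundary operators.
The new information is that the amplitudes which the selection rule permits are also given by the Euclidean theory.

\begin{exa}
In \cite{BS1} there are metrics on $I\times S^{4k-1}$ and Bianchi-Type-II metrics for which the chiral charge is nonzero.
They are constant in $t$ near both ends but not in between. So they are not analytic in $t$, and the substitution $t\mapsto-it$ has no meaning for them.
Theorem~\ref{main} applies nevertheless. For $m=0$ we have $Z(b_\sigma,0)=0$ for all $\sigma$, because $\ind(b_\sigma)\ne0$.
For real $\sigma$ the functions $Z_k(b_\sigma,0)$ are the limits as $m\to0$ of $\det_\zeta(m+i\DD)\det((f_i,Gf_j'))$, in which the zero of the determinant is compensated by the poles of $G$ due to the zero modes.
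This is 't~Hooft's prescription for instanton amplitudes \cite{tH}.
Its continuation to $\sigma=i$ is the exact amplitude for the creation of the fermions in real time.
\end{exa}

\begin{exa}
In the following model both sides of the theorem can be computed independently.
Let $\Sigma=\R/2\pi\mathbb Z$ carry the antiperiodic spin structure, and let $m=0$ and $g_\sigma=\sigma^2dt^2+dx^2$.
Take $\nE=d+iu\,dx$ on the trivial line bundle, where $u=\sum_{k\ne0}u_k(t)e^{ikx}$ is real and vanishes on the collars.
Put $w_k(\omega)=\int u_k'(t)e^{i\omega t}dt$.
For $\sigma>0$, Schwinger's formula \cite{Sch} for the two-dimensional determinant reads
$$
\log\frac{Z(\sigma)}{Z(\sigma)|_{u=0}}=-\sum_{k\neq0}\int_\R\frac{\sigma\,|w_k(\omega)|^2}{\omega^2+\sigma^2k^2}\,\frac{d\omega}{2\pi}.
$$
As $\sigma\to i$ from the right half-plane, the real part of $\sigma/(\omega^2+\sigma^2k^2)$ tends to $\frac{\pi}{2|k|}(\delta(\omega-k)+\delta(\omega+k))$. Hence
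$$
|Z(i)|^2=\exp\Big(-\sum_{k>0}\frac{|w_k(k)|^2+|w_k(-k)|^2}{k}\Big).
$$
In the Lorentzian theory each chirality evolves by a translation followed by multiplication with a function $e^{i\varphi_\pm}$. The Fourier coefficients of $\varphi_\pm$ have modulus $|w_k(\pm k)|/|k|$.
The probability that the vacuum persists is therefore a product of two determinants of the form $\det(T_{e^{-i\varphi}}T_{e^{i\varphi}})$, where $T$ denotes the Toeplitz operator.
By the strong Szeg\H{o} theorem each of them equals $\exp(-\sum_{k>0}k|\varphi_k|^2)$. The two computations agree.
\end{exa}

\section{Conclusion and outlook}

For Dirac fields in external gravitational and gauge fields, the Euclidean and the Lorentzian theory are restrictions of one continuous function on a space of complex backgrounds, and this function is holomorphic in the interior.
No analyticity of the background is needed, since the continuation takes place in the space of metrics and not in the time coordinate.
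The agreement between the Lorentzian index and the Atiyah--Patodi--Singer index is the discrete part of this statement.
Because $Z$ is smooth up to the boundary, its variations with respect to the metric and the connection continue as well. These variations define the renormalized stress-energy tensor and the renormalized current.

We have assumed compact Cauchy hypersurfaces and a product structure near both ends. Removing the first assumption will require relative determinants and, for massless fields, control of the low frequencies.
Our result concerns correlation functions of a free Dirac field. We have not constructed the trace class operators which appear in the axioms of \cite{KS}, and we say nothing about interacting fields.
For a single Weyl field the determinant is a section of a line bundle and not a function. It would be interesting to extend the theorem to this case.

\appendix
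\section{Operators with a parameter and regularized determinants}\label{app}

In the classical calculus with parameter, $m$ is treated as an additional covariable, see \cite[Sec.~9]{Sh} and \cite{LP}. Recall that $\dim\Sigma=n-1$.

\smallskip
(A1) The classes $\Psi^j$ form a filtered algebra with the usual symbol calculus, and $\partial_m$ maps $\Psi^j$ to $\Psi^{j-1}$.
Elements of $\Psi^0$ are bounded on $\Hi$ uniformly in $m$.
If $j<1-n$, then an element of $\Psi^j$ is of trace class with trace norm $O(m^{j+n-1})$. Its trace has an asymptotic expansion in the powers $m^{j+n-1-l}$, $l=0,1,2,\dots$
The coefficients and the weighted remainders depend continuously and linearly on the operator.

\smallskip
(A2) If $h^{-1}(\xi,\xi)\notin(-\infty,0]$ for all real $\xi\neq0$, then $D^2+\mu^2+\lambda^2$ is elliptic with the parameters $(\mu,\lambda)$.
It is invertible when $\mu^2+\lambda^2$ is large, locally uniformly in $b$, and where it is invertible the inverse belongs to the calculus.
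Integrating out $\lambda$ shows that
$$
(D^2+\mu^2)^{-1/2}=\frac2\pi\int_0^\infty(D^2+\mu^2+\lambda^2)^{-1}d\lambda
$$
belongs to $\Psi^{-1}$ and has the principal symbol $\rho^{-1}$.

\smallskip
(A3) If $X\in\Psi^{-1}$, then $e^X\in\Psi^0$ and $e^X\sim\sum_lX^l/l!$.
Indeed, the remainder after $2L$ terms is $X^L\varphi(X)X^L$ with an entire function $\varphi$, and $\varphi(X)$ is uniformly bounded on $\Hi$ together with its derivatives.

\smallskip
(A4) Let $L\in\Psi^1$ have a scalar principal symbol with nonnegative real part.
The sharp G\aa rding inequality gives $\Re(Lu,u)_\Hi\ge-c\|u\|^2$ uniformly in $t$ and $m$.
The forward Cauchy problem for $\partial_t+L$ is well posed in every Sobolev space $H^r$, see \cite[Thm.~23.1.2]{Ho}. The evolution $U_L(t,t')$ is strongly continuous, and its norm on $\Hi$ is bounded independently of $m$.
For two such operators, Duhamel's formula reads
$$
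U_L(t,t')-U_{L'}(t,t')=-\int_{t'}^tU_L(t,\tau)\,(L-L')(\tau)\,U_{L'}(\tau,t')\,d\tau .
$$
If $L$ depends continuously on a parameter, then $U_L$ is therefore norm continuous from $H^r$ to $H^{r-1}$. If $L$ depends smoothly or holomorphically on it, then $U_L$ is $l$ times differentiable, in the real or complex sense, from $H^r$ to $H^{r-l-1}$.
Reversing time gives the same statements for the backward problem when the real part is nonpositive.

\smallskip
(A5) The function $K\mapsto\dett(1+K)=\det((1+K)e^{-K})$ is entire on the Hilbert--Schmidt operators. It vanishes exactly when $1+K$ is not invertible, see \cite[Ch.~9]{Si}. It satisfies
\begin{gather*}
\delta\log\dett(1+K)=-\Tr\big(\delta K\,K(1+K)^{-1}\big),\\
\dett\big((1+L)(1+K)\big)=\det(1+L)\,\dett(1+K)\,e^{-\Tr(L(1+K))}\quad\text{for $L$ of trace class.}
\end{gather*}

\end{document}
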